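# Compact special Ricci–Hessian Kähler surfaces and weighted solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derdzinski and Piccione found three new local types of special Ricci–Hessian equations on Kähler surfaces, with coefficients 2 tanh τ, 2 coth τ and 2 cot τ. They left open whether these occur on compact surfaces. We show that all three occur on the two-point blow-up of ℂP², and we determine exactly which local data have compact realizations. We also classify the compact solutions by a barycenter equation on five polygons, with a positivity hypothesis for the tanh type only. The tool is an explicit transformation of the equation into a weighted Kähler–Ricci soliton equation. It also gives a new construction of the Chen–LeBrun–Weber metric.

## 1. Introduction

Let $(M,J,g)$ be a connected Kähler manifold with Ricci tensor $r$. A *special Ricci–Hessian equation* [Mas, DP] is an identity
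$$\alpha(\tau)\nabla d\tau+r=\sigma g ,\tag{1}$$
where $\tau,\sigma$ are functions on $M$, $\alpha$ is a smooth function of one variable, and $\alpha\nabla d\tau\ne0$ on a dense set. Then $\tau$ is a Killing potential, that is, $J\nabla\tau$ is a Killing field. Put
$$Q=|\nabla\tau|^2,\qquad Y=\Delta\tau .$$
We call a solution *non-transnormal* if $dQ\wedge d\tau\not\equiv0$.

### Known results

Derdzinski and Piccione [DP, Theorem B] showed that, at generic points, (1) reduces to a Ricci soliton or a special Kähler–Ricci potential [DM], unless $M$ is a complex surface and $dQ\wedge d\tau\neq0$. On a connected open set where this remaining case holds, they proved [DP, Theorem D] that
$$\alpha''+\alpha\alpha'=0,\qquad Y-\alpha Q=F(\tau),\qquad F''+\alpha'F=0 .$$
Up to affine changes of $\tau$ preserving $\alpha\,d\tau$, there are five *types*:
$$\alpha=2,\qquad 2/\tau,\qquad 2\tanh\tau,\qquad 2\coth\tau,\qquad 2\cot\tau .$$
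They realized each type locally, using the Cartan–Kähler theorem [DP, Theorem E].

Let $X_k$ be the blow-up of $\mathbb{CP}^2$ at $k$ general points. The first two types have non-transnormal realizations on $X_2$: the Wang–Zhu soliton [WZ] and the conformally Einstein metric of Chen, LeBrun and Weber [CLW]. The corresponding uniqueness theorems are due to Tian and Zhu [TZ] and LeBrun [L2]. Whether the other three types have compact non-transnormal realizations is left open in [DP], and I know of no later answer.

### New results

A *profile* is a pair $(\alpha,t)$, where $\alpha\not\equiv0$ solves $\alpha''+\alpha\alpha'=0$ on its maximal interval $I$, and $t:I\to\mathbb R$ solves $t''+\alpha't=0$. A *solution with profile* $(\alpha,t)$ is a Kähler surface with a nonconstant Killing potential $\tau:M\to I$ satisfying (1) and
$$Y=\alpha Q-2t(\tau).\tag{2}$$
Thus $t=-F/2$, and a profile records all the constants in [DP, Theorem D]. A *center* of a profile is a point $\tau_0\in I$ with $t(\tau_0)=0<t'(\tau_0)$.

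**Theorem A (compact realization).** *A profile belongs to a compact non-transnormal solution if and only if it has a center $\tau_0$. The solution can be chosen toric and real-analytic. It can be taken on $X_2$ if $\alpha(\tau_0)\ne0$, and on either of $\mathbb{CP}^1\times\mathbb{CP}^1$ and $X_3$ if $\alpha(\tau_0)=0$.*

*In particular, $X_2$ carries pairwise non-homothetic, non-transnormal solutions $g_\beta$, one for each real value of $\beta=-\alpha'(\tau_0)/\alpha(\tau_0)^2$, with the following types.*

| $\beta<0$ | $\beta=0$ | $0<\beta<\frac12$ | $\beta=\frac12$ | $\beta>\frac12$ |
|---|---|---|---|---|
| $2\tanh\tau$ | $2$ | $2\coth\tau$ | $2/\tau$ | $2\cot\tau$ |

If a profile has a center, then $I_0=\{t'>0\}$ is an interval (Lemma 3), so the center is unique. Let $\Lambda=t(I_0)$, and let $T:\Lambda\to I_0$ be the inverse of $t$. Choose $f>0$ with $2f'/f=\alpha$, and define a weight $u:\Lambda\to(0,\infty)$ by
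$$u(t(\tau))=f(\tau)^{-2}\,t'(\tau)^{-3}.$$

The toric del Pezzo surfaces are $\mathbb{CP}^2$, $\mathbb{CP}^1\times\mathbb{CP}^1$, $X_1$, $X_2$ and $X_3$. Each has an *anticanonical polygon* $P=\{x:\langle n_i,x\rangle\ge-1\}$, where the $n_i$ are the primitive generators of its fan.

**Theorem B (classification).**

1. *Every compact non-transnormal special Ricci–Hessian Kähler surface has a profile, and this profile has a center. Moreover $\sigma>0$, except possibly for the tanh type.*
2. *Fix a profile with a center. Consider compact solutions with this profile and $\sigma>0$, up to holomorphic isometries preserving $\tau$. They correspond bijectively to $GL_2(\mathbb Z)$-classes of pairs $(P,\xi)$, where $P$ is the anticanonical polygon of a toric del Pezzo surface, $0\ne\xi\in\mathbb R^2$, and*
$$\langle\xi,P\rangle\subset\Lambda,\qquad \int_P x\,u(\langle\xi,x\rangle)\,dx=0 .\tag{3}$$
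*The complex surface is the one defined by $P$, and the metric is toric and real-analytic.*
3. *Such a solution is non-transnormal if and only if $P$ has a vertex at which $\langle\xi,\cdot\rangle$ is neither maximal nor minimal.*

Both theorems rest on a correspondence with weighted solitons, in the sense of [Mab, BW, HL]. A dot denotes $d/ds$ on $\Lambda$. A *$u$-soliton* is a Kähler structure $(\tilde J,\tilde g)$ with a nonconstant Killing potential $s:M\to\Lambda$ such that
$$\tilde\rho-\tilde\omega=\tfrac12\,d\tilde d^c\log u(s),\qquad \tilde Y+\frac{\dot u}{u}\,\tilde Q=-2s .\tag{4}$$
Here $\tilde\omega,\tilde\rho$ are the Kähler and Ricci forms, $\tilde Q=|\tilde\nabla s|^2$ and $\tilde Y=\tilde\Delta s$. The second equation is the usual normalization of $s$.

**Theorem C (correspondence).** *Fix a profile with a center and a compact connected four-manifold $M$. The formulas*
$$s=t(\tau),\qquad \tilde\omega=\sigma\omega+\frac{\alpha'}2\,d\tau\wedge d^c\tau,\qquad \tilde g=\sigma g+\frac{\alpha'(t'+\sigma)}{2\sigma}\,(d^c\tau)^2\tag{5}$$
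*define a bijection from the solutions on $M$ with this profile and $\sigma>0$ onto the $u$-solitons on $M$.*

Section 6 solves (3) completely on $\mathbb{CP}^1\times\mathbb{CP}^1$ and $X_3$, and gives closed-form examples. We do not classify tanh-type solutions for which $\sigma\le0$ somewhere, and we do not enumerate the roots of (3) on the other three polygons.

For $\alpha=2/\tau$, the form $\tilde\omega$ is the one LeBrun [L1] used to prove $c_1>0$; see also [De]. The new point is that $\tilde\omega$, paired with a *different* complex structure, solves a Monge–Ampère equation.

## 2. Profiles and the sign of σ

Our conventions are $\omega=g(J\cdot,\cdot)$, $d^c\varphi=-d\varphi\circ J$ and $\Delta=\operatorname{tr}\nabla d$. Let $\tau$ be a nonconstant Killing potential on a Kähler surface, and put $v=\nabla\tau$, $K=Jv$. We use the standard identities
$$d^c\tau=g(K,\cdot),\quad dd^c\tau=2\nabla d\tau(J\cdot,\cdot),\quad dQ=2\nabla d\tau(v,\cdot),\quad dY=-2r(v,\cdot)=2\operatorname{div}\nabla d\tau .$$
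Since $K$ is a nonzero Killing field, $M^\circ=\{Q>0\}$ is connected and dense, and $\nabla d\tau\ne0$ at each critical point of $\tau$.

**Lemma 1.** *The form $\gamma=dQ-Y\,d\tau$ has the following properties.*

(a) $\gamma\wedge\omega+d\tau\wedge dd^c\tau=0$.

(b) $Q\operatorname{div}\gamma=2\langle\gamma,dQ\rangle$.

(c) *Suppose $M$ is compact and $d\Phi=c\,\gamma$, where the smooth function $c$ vanishes nowhere or everywhere. Then $\Phi$ attains its minimum at a critical point of $\tau$.*

*Proof.* (a) Contract $dd^c\tau\wedge\omega=\frac12Y\omega^2$ with $K$, using $\iota_K\omega=-d\tau$ and $\iota_Kdd^c\tau=-dQ$.

(b) The Hessian endomorphism $S$ of $\tau$ commutes with $J$, so it has double eigenvalues $\lambda_1,\lambda_2$. Bochner's formula gives $\Delta Q=2|S|^2+\langle dY,d\tau\rangle$. Hence
$$\operatorname{div}\gamma=2|S|^2-Y^2=-8\lambda_1\lambda_2 .$$
By Cayley–Hamilton,
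$$\langle\gamma,dQ\rangle=4\langle(S-\lambda_1-\lambda_2)Sv,v\rangle=-4\lambda_1\lambda_2Q .$$

(c) We may assume $c$ is nowhere zero. By (b), $\operatorname{div}(c^{-1}Q^{-2}\nabla\Phi)=0$ on $M^\circ$. If the minimum is attained in $M^\circ$, the strong maximum principle makes $\Phi$ constant. ∎

The next lemma makes [DP, Theorem D] global, without assuming analyticity.

**Lemma 2.** *Let a Killing potential $\tau$ on a Kähler surface satisfy (1), with $\alpha(\tau)\not\equiv0$ and $dQ\wedge d\tau\not\equiv0$. Then $dQ\wedge d\tau\neq0$ on a dense set, the solution has a unique profile, and $\alpha\nabla d\tau\neq0$ on a dense set.*

*Proof.* Contract (1) with $v$. Also take its divergence, using the Bianchi identity and the fact that the scalar curvature is $4\sigma-\alpha Y$. This gives
$$\alpha\,dQ-dY=2\sigma\,d\tau,\qquad 2\,d\sigma=-\alpha'\gamma .\tag{6}$$
These identities hold for every Killing potential satisfying (1). For $E=Y-\alpha Q$ and $G=-2\sigma-\alpha'Q$ they read
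$$dE=G\,d\tau,\qquad dG=-\big(\alpha'E+(\alpha''+\alpha\alpha')Q\big)d\tau .\tag{7}$$

Fix $x\in M^\circ$. Near $x$, $E$ is a smooth function of $\tau$. Substituting $Y=\alpha Q+E(\tau)$ in Lemma 1(b) gives an equation
$$\Delta Q=\Psi\big(\tau,Q,\langle dQ,d\tau\rangle,|dQ|^2\big),$$
with $\Psi$ smooth for $Q>0$. If $Q=q(\tau)$ on an open subset, then $q$ solves the ODE
$$qq''+(\alpha q+E)q'=\Psi(\tau,q,qq',qq'^2).$$
For any positive solution $q$ of this ODE, subtracting the two equations shows that $D=Q-q(\tau)$ locally satisfies $|\Delta D|\le C(|D|+|dD|)$.

Let $Z$ be the interior of $\{dQ\wedge d\tau=0\}$ in $M^\circ$, and suppose $x_n\in Z$ tends to $x$. Near $x_n$ we have $Q=q_n(\tau)$. The initial data $q_n=Q$, $q_n'=\langle dQ,d\tau\rangle/Q$ at $x_n$ converge. So, for large $n$, $q_n$ extends as a positive solution to a fixed interval about $\tau(x)$. By Aronszajn's unique continuation theorem [Ar], $Q=q_n(\tau)$ on a fixed connected neighborhood of $x$. Thus $Z$ is open and closed in $M^\circ$, and so it is empty.

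Applying $d$ to (7) gives $(\alpha''+\alpha\alpha')\,dQ\wedge d\tau=0$. Hence $\alpha''+\alpha\alpha'=0$ on $\tau(M)$. For every solution $h$ of $h''+\alpha'h=0$, (7) now shows that $h(\tau)G-h'(\tau)E$ is constant. Therefore $(E,G)=-2(t(\tau),t'(\tau))$ for a unique solution $t$ of that equation.

Finally, $\alpha$ has at most one zero in $I$, and $\nabla d\tau\ne0$ wherever $dQ\ne0$. ∎

For any solution with a profile, (2) and (6) give
$$\sigma=t'-\tfrac12\alpha'Q .\tag{8}$$
Also $\nu=\alpha'f^2$ is constant. It is positive for the tanh type, zero for the constant type, and negative for the other three.

**Lemma 3.** (a) *If a profile has a center, then $I_0$ is an interval. If also $\nu\le0$, then $I_0=I$.*

(b) *The profile of a compact solution has a center. Moreover, $\sigma>0$ on $M$ if and only if $\tau(M)\subset I_0$.*

*Proof.* (a) If $\nu\le0$, then $(tt')'=t'^2-\alpha't^2\ge0$, with strict inequality at $\tau_0$. So $tt'$ vanishes only at $\tau_0$, and $t'>0$ on $I$.

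If $\alpha=2\tanh\tau$, then $t=A\tanh\tau+B(\tau\tanh\tau-1)$ for constants $A,B$. The function
$$t'\cosh^2\tau=A+B(\tau+\sinh\tau\cosh\tau)\tag{9}$$
is monotone, so $I_0$ is an interval.

(b) At a minimum of $\tau$ the Hessian is semidefinite and nonzero. So $Y>0$ there, and $t<0$ by (2). Likewise $t>0$ at a maximum. The zeros of $t$ are simple, so there is a center.

By (6) and Lemma 1(c), $\sigma$ attains its minimum at a point where $Q=0$. There $\sigma=t'(\tau)$. Thus $\tau(M)\subset I_0$ implies $\sigma>0$. The converse follows from (8) if $\nu>0$, and from (a) otherwise. ∎

Lemmas 2 and 3 prove Theorem B(1).

## 3. Proof of Theorem C

With $s=t(\tau)$, the definitions give
$$\dot T=1/t',\qquad \alpha'/t'^3=\nu u,\qquad \ddot T=-t''/t'^3=\nu\,s\,u .\tag{10}$$

**Step 1: the forward construction.** Take a solution with $\sigma>0$. By Lemma 3, $t'>0$ on $\tau(M)$. On $M^\circ$ put $\theta=d^c\tau/Q$ and $H=\ker d\tau\cap\ker\theta$. By (8), the old and new tensors are
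$$\begin{aligned} g&=g_H+\frac{d\tau^2}{Q}+Q\theta^2, & \omega&=\omega_H+d\tau\wedge\theta,\\ \tilde g&=\sigma g_H+\frac{ds^2}{\tilde Q}+\tilde Q\theta^2, & \tilde\omega&=\sigma\omega_H+ds\wedge\theta,\end{aligned}\qquad\text{where }\ \tilde Q=\frac{t'^2Q}{\sigma}.\tag{11}$$
Given the last relation, (8) is equivalent to
$$1/\sigma=\dot T+\tfrac12\nu u\tilde Q .\tag{12}$$

By (5), $\tilde g$ and $\tilde\omega$ are smooth on $M$ and equal $\sigma g$ and $\sigma\omega$ off $M^\circ$. So they define an almost Hermitian structure $(\tilde J,\tilde g)$ on $M$. Since
$$dd^c\log f=\tfrac12\alpha\,dd^c\tau+\tfrac12\alpha'\,d\tau\wedge d^c\tau,$$
equation (1) is equivalent to
$$\rho+dd^c\log f=\tilde\omega .\tag{13}$$
In particular, $\tilde\omega$ is closed.

**Step 2: the inverse construction.** Take a $u$-soliton. Put
$$\Phi=\dot T(s)+\tfrac12\nu u(s)\tilde Q,\qquad \tilde\gamma=d\tilde Q-\tilde Y\,ds .$$
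By (10) and the second equation in (4),
$$d\Phi=\tfrac12\nu u\Big(d\tilde Q+\big(2s+\tfrac{\dot u}{u}\tilde Q\big)ds\Big)=\tfrac12\nu u\,\tilde\gamma .$$
At critical points of $s$ we have $\Phi=\dot T>0$. Lemma 1(c) therefore gives $\Phi>0$ on all of $M$.

Set $\tau=T(s)$, $\sigma=1/\Phi$ and $\theta=\tilde d^cs/\tilde Q$, and solve (11) for $Q,g,\omega$. Then (12), and hence (8), holds. Explicitly,
$$g=\Phi\tilde g-\frac{\nu u(\dot T+\Phi)}{2\Phi}(\tilde d^cs)^2,\qquad \omega=\Phi\tilde\omega-\frac{\nu u}{2}\,ds\wedge\tilde d^cs .\tag{14}$$
As in Step 1, these define a smooth almost Hermitian structure $(J,g)$ on $M$. By Lemma 1(a),
$$d\omega=\tfrac12\nu u\,\big(\tilde\gamma\wedge\tilde\omega+ds\wedge d\tilde d^cs\big)=0 .$$

The two constructions are mutually inverse, by (11) and (12). In both, we now have two almost Kähler structures related by (8) and (11), one of which is Kähler. The field $K$ preserves both, and $\iota_K\omega=-d\tau$, $\iota_K\tilde\omega=-ds$. The remaining steps treat the two directions together.

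**Step 3: integrability.** Near a point of $M^\circ$, choose holomorphic coordinates for the integrable structure in which $K$ is the imaginary translation of the second coordinate. Let $z$ be the first coordinate.

The form $dz$ vanishes on $H^\perp$, which is the same plane for both metrics, and $J=\tilde J$ on $H$. So $dz$ has type $(1,0)$ for both structures. The nowhere zero forms
$$\Omega=dz\wedge(d\tau/Q+i\theta),\qquad \tilde\Omega=dz\wedge(ds/\tilde Q+i\theta)$$
have type $(2,0)$ for $J$ and $\tilde J$ respectively. The one belonging to the integrable structure is the coordinate $(2,0)$-form, because $\theta(K)=1$. By (8) and (11),
$$\frac{ds}{\tilde Q}=\frac{d\tau}{Q}-d\chi(\tau),\qquad\text{where }\ \chi'=\frac{\alpha'}{2t'} .$$
Hence, in either direction, $\Omega=dz\wedge dw$ and $\tilde\Omega=dz\wedge d\tilde w$ for functions $w$ and $\tilde w=w-\chi(\tau)$. Thus $(z,w)$ and $(z,\tilde w)$ are holomorphic coordinates for $J$ and $\tilde J$. By density, both structures are Kähler on $M$.

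**Step 4: the Ricci forms.** Write $g_H=k|dz|^2$. In their respective coordinates, the metrics have volume densities $kQ$ and $\sigma k\tilde Q=t'^2kQ$. Put
$$U=\log(kQ/f^2),\qquad \tilde U=\log(\sigma k\tilde Q\,u)=U-\log t' .$$
The gradients $v=\nabla\tau$ and $\tilde v=\tilde\nabla s$ are the coordinate fields of $\operatorname{Re}w$ and $\operatorname{Re}\tilde w$. The coordinate formulas for the Ricci form and the divergence give
$$\begin{aligned}\rho+dd^c\log f&=-\tfrac12dd^cU, & vU&=Y-\alpha Q,\\ \tilde\rho-\tfrac12d\tilde d^c\log u&=-\tfrac12d\tilde d^c\tilde U, & \tilde v\tilde U&=\tilde Y+\tfrac{\dot u}{u}\tilde Q .\end{aligned}$$

By (11), $\tilde v=(t'/\sigma)v$. Also $v\log t'=-\alpha'tQ/t'$. Using (8), we obtain
$$\tilde v\tilde U+2s=\frac{t'}{\sigma}\,(vU+2t).$$
So (2) is equivalent to the second equation in (4). One of them is assumed, so both hold, and $vU=\tilde v\tilde U$.

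Now compare $d^cU$ with $\tilde d^c\tilde U$. They agree on $H$, where $J=\tilde J$ and $d\tau=0$. Both vanish on $v$, because $U$ and $\tilde U$ are $K$-invariant. On $K$ they take the equal values $vU$ and $\tilde v\tilde U$. Hence $d^cU=\tilde d^c\tilde U$, and
$$\rho+dd^c\log f=\tilde\rho-\tfrac12d\tilde d^c\log u .$$
Thus (13), which is (1), is equivalent to the first equation in (4). ∎

## 4. Proof of Theorem B(2) and (3)

We use three known results.

**(R1)** [Fu, Theorem 2.4.3]. Suppose a compact Kähler manifold has $\rho-\omega=\frac12dd^ch$. Then $\varphi\mapsto\nabla^{1,0}\varphi$ is an isomorphism from the complex solutions of
$$g^{j\bar k}(\varphi_{j\bar k}+h_j\varphi_{\bar k})=-\varphi$$
onto the holomorphic vector fields.

**(R2)** [BB, Theorem 1.1, rescaled]. Let $P\subset\mathbb R^n$ be a convex body with $0$ in its interior, and let $W>0$ be smooth on $P$. The equation
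$$W(\nabla\phi)\det D^2\phi=e^{-2\phi}$$
has a smooth convex solution whose gradient is a diffeomorphism $\mathbb R^n\to\operatorname{int}P$ if and only if $\int_PxW\,dx=0$. The solution is unique up to translations of $\mathbb R^n$.

**(R3)** [HL]; see also [ALL, §1] for this formulation. Let $P$ be the anticanonical polytope of a smooth toric Fano manifold. If $W>0$ is smooth on $P$ and $\int_PxW\,dx=0$, there is a smooth toric Kähler metric, with moment map $\mu$ onto $P$, such that $\rho-\omega=\frac12dd^c\log W(\mu)$.

By Theorem C it suffices to classify compact $u$-solitons $(M,\tilde J,\tilde g,s)$.

**Torus symmetry.** This is the usual Matsushima-type argument. By (4), $c_1(M,\tilde J)>0$. A del Pezzo surface with a nonzero holomorphic vector field is one of the five toric ones. The closure of the flow of $K$ is a compact torus, so it lies in a maximal algebraic torus $(\mathbb C^*)^2$ of the automorphism group. Hence the algebra $\mathfrak z$ of holomorphic fields commuting with $K$ has complex dimension at least 2.

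Apply (R1) with $h=\log u(s)$. Elements of $\mathfrak z$ correspond to $K$-invariant $\varphi$. On such functions the operator in (R1) is real, because $\tilde J\tilde\nabla h$ is a functional multiple of $K$. So the real and imaginary parts of $\varphi$ are $K$-invariant Killing potentials. Therefore $\mathfrak z=\mathfrak k+\tilde J\mathfrak k$, where $\mathfrak k$ is the Lie algebra of the compact group of holomorphic isometries preserving $s$.

Since $K$ is central in $\mathfrak k$ and $\dim\mathfrak k\ge2$, a maximal torus of this group contains the flow of $K$ and has dimension at least 2. It acts in a Hamiltonian way, so its dimension is exactly 2. Thus $\tilde g$ is toric. We obtain an anticanonical polygon $P$ and a vector $\xi\ne0$ representing $K$. Maximal tori are conjugate, so $(P,\xi)$ is well defined up to $GL_2(\mathbb Z)$.

**The bijection.** Use logarithmic coordinates $y+i\vartheta$ on the open orbit. There $\tilde\omega=d\tilde d^c\phi(y)$, where $\nabla\phi$ is the moment map onto $\operatorname{int}P$, and $e^{-2\phi}dy\,d\vartheta$ extends to a smooth positive volume form on $M$.

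The first equation in (4) says that
$$\log\big(u(s)\det D^2\phi\big)+2\phi$$
is affine in $y$. This function is bounded, hence constant. Differentiating it along $\tilde v=\xi\cdot\partial_y$ shows that the second equation in (4) is then equivalent to $s=\langle\xi,\nabla\phi\rangle$. After adding a constant to $\phi$, we get
$$u(\langle\xi,\nabla\phi\rangle)\det D^2\phi=e^{-2\phi}.\tag{15}$$
By (R2), condition (3) holds and $(P,\xi)$ determines the soliton up to an automorphism. Conversely, (R3) produces a $u$-soliton from every pair satisfying (3).

**The surface and its regularity.** By (14), the torus also preserves $g$ and $J$. By (11) and (13), $\tilde\omega$ is a positive $(1,1)$-form for $J$ in the class $2\pi c_1(M,J)$. So $(M,J)$ is also a toric del Pezzo surface. The five such surfaces are pairwise non-homeomorphic, so $(M,J)\cong(M,\tilde J)$.

In any holomorphic chart, (4) is an elliptic Monge–Ampère equation with analytic data for a Kähler potential. So $\tilde g$ and $s$ are real-analytic, and by (14) so are $g$ and $J$. This proves (2).

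**Transnormality.** By (8) and (11), $d\tilde Q\wedge ds=(t'^4/\sigma^2)\,dQ\wedge d\tau$.

A vertex where $\langle\xi,\cdot\rangle$ is not extremal gives a nondegenerate saddle point of $s$. Its level set contains an arc of regular points ending at the saddle. Along this arc $\tilde Q$ is positive and tends to $0$. Hence $d\tilde Q\wedge ds\not\equiv0$.

Conversely, suppose $d\tilde Q\wedge ds\ne0$ on an open set, which we may take inside the open orbit. There the fields in $\mathfrak k$ are tangent to the common level sets of $\tilde Q$ and $s$. These are locally the torus orbits, which are Lagrangian. So the Hamiltonians of these fields Poisson-commute there, and $\mathfrak k$ and $\mathfrak z$ are abelian.

If all vertices were extremal, $K$ would either fix a line in $\mathbb{CP}^2$ or rotate the fibers of $\mathbb{CP}^1\times\mathbb{CP}^1$ or $X_1$. In each case $\mathfrak z\supset\mathfrak{sl}_2(\mathbb C)$, a contradiction. This proves (3). ∎

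## 5. Proof of Theorem A

A center is necessary by Lemma 3. Given a center, we find a pair $(P,\xi)$ that satisfies (3) and has a non-extremal vertex. Theorem B then gives the solution, and its equation is special by Lemma 2.

### The case α(τ₀) = 0

By uniqueness for their ODEs, $\alpha$ and $t$ are odd about $\tau_0$. So $u$ is even. The polygons of $\mathbb{CP}^1\times\mathbb{CP}^1$ and $X_3$ are centrally symmetric. Hence (3) holds whenever $\langle\xi,P\rangle\subset\Lambda$, and a small generic $\xi$ has a non-extremal vertex.

### The case α(τ₀) ≠ 0

Take the polygon of $X_2$ and a diagonal vector:
$$P=\{|x_1|\le1,\ |x_2|\le1,\ x_1+x_2\ge-1\},\qquad \xi=(c,c),\quad c>0 .$$
The vertex $(1,-1)$ is not extremal. The function $z=x_1+x_2$ pushes Lebesgue measure on $P$ forward to $(2-|z|)\,dz$ on $[-1,2]$. By the symmetry $x_1\leftrightarrow x_2$, condition (3) reduces to $[-c,2c]\subset\Lambda$ and
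$$N(c):=\int_{-1}^2z\,(2-|z|)\,u(cz)\,dz=0 .$$
We have $N(0)=\frac23u(0)>0$. By the intermediate value theorem, it suffices to find $c$ with $[-c,2c]\subset\Lambda$ and $N(c)<0$. By (10) and integration by parts,
$$\nu c^3N(c)=T(2c)+T(-c)-2\tau_0-c\,\dot T(-c).\tag{16}$$
After an affine change of $\tau$, possibly decreasing, one of the following cases holds.

**(i) $\alpha=2$.** Here $t$ is affine, $\Lambda=\mathbb R$, and $u$ is a positive multiple of $e^{-as}$ with $a>0$. So $N(c)\to-\infty$ as $c\to\infty$.

**(ii) $\alpha=2/\tau$ or $2\coth\tau$ on $(0,\infty)$, or $\alpha=2\cot\tau$ on $(0,\pi)$ with $\tau_0<\pi/2$.** Here $\nu<0$ and $t'>0$ on $I$.

At a finite endpoint of $I$, $\alpha'$ has a double pole and $|t|$ is bounded away from $0$. Integrating $t''=-\alpha't$ twice shows that $|t|\to\infty$ there. At an infinite endpoint, $t\to\infty$ by convexity. Thus $\Lambda=\mathbb R$, and $T(-c)\to0$ as $c\to\infty$.

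By (10), $\dot T$ is increasing on $(-\infty,0]$. Therefore
$$0<c\,\dot T(-c)\le2\big(T(-c/2)-T(-c)\big)\longrightarrow0 .$$
The right side of (16) tends to $+\infty$ for the first two types, and to $\pi-2\tau_0>0$ for the third. Since $\nu<0$, we get $N(c)<0$ for large $c$.

**(iii) $\alpha=2\tanh\tau$ with $\tau_0>0$.** Here $\nu>0$, and $t$ is a positive multiple of
$$(\tau-\tau_0+\coth\tau_0)\tanh\tau-1 .$$
So $B>0$ in (9), and $I_0=(\tau_*,\infty)$ for a finite $\tau_*<\tau_0$ with $t'(\tau_*)=0$. Hence $\Lambda=(-c_*,\infty)$, where $c_*=-t(\tau_*)>0$.

As $c\uparrow c_*$, we have $\dot T(-c)\to+\infty$, while the other terms on the right of (16) stay bounded. So $N(c)\to-\infty$.

### The metrics $g_\beta$

The number $\beta$ is invariant under affine changes of $\tau$ and rescalings of $g$. For the tanh, coth and cot types it equals, respectively,
$$-\frac1{2\sinh^2\tau_0},\qquad \frac1{2\cosh^2\tau_0},\qquad \frac1{2\cos^2\tau_0}.$$
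For $\alpha=2$ it is $0$, and for $\alpha=2/\tau$ it is $\frac12$. Every point of $I$ is the center of some profile, so we obtain the table in Theorem A.

Suppose two of these metrics are isometric after rescaling. Since $X_2$ has signature $-1$ and $b^+=1$, the isometry preserves orientation and takes the harmonic self-dual form $\omega$ to $\pm\omega$. It is therefore holomorphic or antiholomorphic. So it preserves the middle curve in the chain of three $(-1)$-curves of $X_2$.

This curve corresponds to the edge $x_1+x_2=-1$, so $K$ vanishes along it. A Killing field vanishing along a real surface is unique up to a constant factor, since its derivative at a point of the surface is a rotation of the normal plane. Hence the two functions $\tau$ differ by an affine change.

On the dense set where $dQ\wedge d\tau\ne0$, the Hessian $\nabla d\tau$ is not a multiple of $g$. So (1) determines $\alpha$, and then (2) determines $t$. The two values of $\beta$ therefore agree. ∎

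**Remark.** For $\beta=\frac12$, equation (1) says that $\tau^{-2}g_\beta$ is Einstein. By [L2] it is the Chen–LeBrun–Weber metric, up to scale. Our construction does not use [CLW]. It obtains this metric from the second-order equation (15), with
$$t=\tau^2-\tau^{-1},\qquad u(t(\tau))=\frac{\tau^4}{(2\tau^3+1)^3}.$$

## 6. The centrally symmetric surfaces

**Explicit examples.** For $L_1,L_2>0$ and $|x_i|\le L_i$, let
$$A_i(x_i)=\cosh2L_i-\cosh2x_i,\qquad g_i=\frac{dx_i^2}{A_i}+A_i\,d\vartheta_i^2 ,$$
where $\vartheta_i$ has period $4\pi/|A_i'(L_i)|$. Each $g_i$ is a smooth metric on $S^2$. For $g=g_1+g_2$ and $\tau=x_1+x_2$,
$$r=-\tfrac12\sum A_i''g_i,\qquad \nabla d\tau=\tfrac12\sum A_i'g_i,\qquad dQ\wedge d\tau=(A_1'-A_2')\,dx_1\wedge dx_2 .$$
The addition formulas give $A_1''-A_2''=2\tanh\tau\,(A_1'-A_2')$. So (1) holds with $\alpha=2\tanh\tau$, and (2) holds with $t=(\cosh2L_1+\cosh2L_2)\tanh\tau$.

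Similarly, take $A_i=\cos2x_i-\cos2L_i$ with $L_1+L_2<\pi/2$. This gives $\alpha=-2\tan\tau=2\cot(\tau+\pi/2)$ and $t=(\cos2L_1+\cos2L_2)\tan\tau$.

**Theorem D.** *Every solution with a profile and $\sigma>0$ on $\mathbb{CP}^1\times\mathbb{CP}^1$ or $X_3$ has $\alpha(\tau_0)=0$. Thus only the tanh and cot types occur, each in a two-parameter family up to homothety. On $\mathbb{CP}^1\times\mathbb{CP}^1$, the non-transnormal ones are exactly the products above, up to homothety and affine changes of $\tau$.*

*Proof.* Suppose $\alpha(\tau_0)\neq0$. The push-forward of Lebesgue measure on $P$ under $\langle\xi,\cdot\rangle$ has an even density that is concave on its support. This density is a positive superposition of indicator functions of intervals $[-c,c]$. So (3) and continuity force
$$\int_{-c}^cs\,u(s)\,ds=0$$
for some $c>0$. This is impossible for constant $\alpha$, since $u$ is then strictly monotone.

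Otherwise $\nu\neq0$, and (10) shows that $t'$ takes the same value $a$ at the two points $\tau_\pm=T(\pm c)$. Normalize $2\alpha'+\alpha^2=4\varepsilon$ with $\varepsilon\in\{1,0,-1\}$. The function $A=f^2(t'-a)$ satisfies
$$A'=\alpha A-\nu t,\qquad A''=\alpha A'-\nu a,\qquad A''''=4\varepsilon A'',$$
together with $A(\tau_\pm)=0$ and $A'(\tau_\pm)=\mp\nu c$.

Write $\tau_\pm=m\pm L$; note that $L<\pi/2$ if $\varepsilon=-1$. The odd function $A(m+x)-A(m-x)$ has a double zero at $x=L$. It is a linear combination of $x$ and of $\sinh2x$, $x^3$ or $\sin 2x$, according to $\varepsilon$. The functions $x^{-1}\sinh2x$, $x^2$ and $x^{-1}\sin2x$ have nonzero derivative at $L$ in the respective cases. So the combination is zero, and $A$ is even about $m$.

The formula for $A''$ now makes $\alpha$ odd about $m$, and the formula for $A'$ makes $t$ odd about $m$. Hence $\tau_0=m$ and $\alpha(\tau_0)=0$, a contradiction.

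After an affine change and a rescaling, the profile is therefore $(2\tanh\tau,\tanh\tau)$ with $\Lambda=(-1,1)$, or $(-2\tan\tau,\tan\tau)$ with $\Lambda=\mathbb R$. By Section 5, every $\xi\ne0$ with $\langle\xi,P\rangle\subset\Lambda$ solves (3). This gives the two-parameter families.

For the square $P=[-1,1]^2$, the non-transnormal solutions have $\xi_1,\xi_2>0$ up to symmetry. Evaluating $s$ at the fixed points shows that the rescaled products have
$$\xi_1\pm\xi_2=\tanh(L_1\pm L_2)\qquad\text{or}\qquad\xi_1\pm\xi_2=\tan(L_1\pm L_2).$$
These exhaust the admissible $\xi$, and the uniqueness in Theorem B completes the proof. ∎
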